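# On false discovery rate control with doubly robust knockoffs

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider the selection of relevant features by knockoffs when the distribution of the features is unknown and has to be modeled. Existing finite-sample robustness bounds require the error of this model to be of smaller order than $n^{-1/2}$. We add a working model for the outcome and construct a knockoff procedure whose false discovery rate exceeds the nominal level by at most $\sqrt n\,\delta_X\delta_Y+n^{-1/2}$, up to logarithmic factors. Here $\delta_X$ and $\delta_Y$ are the errors of the two models. It is thus enough that one model is correct, or that both converge slightly faster than $n^{-1/4}$. The bound allows exponentially many features, arbitrary dependence and any number of signals. When the feature statistics are nearly uncorrelated, the procedure retains the discoveries of the knockoff filter up to a small margin. A lower bound shows that the condition on the product of the errors is necessary up to logarithmic factors.

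## 1 Introduction

Knockoffs select features that are associated with an outcome while controlling the false discovery rate (FDR) (Barber and Candès, 2015; Candès et al., 2018). In the model-X version the guarantee holds in any dimension and under any dependence between the features. It presupposes that the joint distribution of the features is known.

We are interested in applications where this distribution has to be estimated. Barber et al. (2020) bounded the resulting inflation of the FDR in terms of a log-likelihood ratio summed over the $n$ observations. If $\delta_X$ is the error of the fitted conditional distributions, their bound requires roughly $n\delta_X^2\to0$. Even a correct parametric model, fitted to $n$ further observations, does not achieve this. They also showed that such a condition cannot be avoided when nothing is known about the outcome.

For a single hypothesis, a model for the outcome is known to help. Tests based on products of residuals have a bias bounded by the product of two estimation errors (Shah and Peters, 2020; Li and Liu, 2023; Niu et al., 2024), as in the theory of augmented estimating equations (Robins et al., 1994). The question is whether the same double robustness can be obtained for the FDR, in the generality in which knockoffs work and without giving up their power. To our knowledge this has been open.

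Earlier approaches give partial answers. Huang and Janson (2020) obtain exact control when the features follow a correctly specified parametric family. Fan, Gao and Lv (2025) and Fan, Gao, Lv and Xu (2025) obtain asymptotic control for approximate knockoffs, under conditions that include many detectable signals and weak dependence. Reyero-Lobo et al. (2026) establish a double robustness property of the statistic of an individual null feature. One can also pass doubly robust p-values to a step-up procedure. The standard guarantees then restrict the dependence (Liu and Shao, 2014) or divide the level by the logarithm of the number of features (Benjamini and Yekutieli, 2001).

We answer the question affirmatively, using statistics that are sums of bounded scores. Augmenting the scores makes their null means doubly robust. It does not restore the independent signs on which the knockoff filter relies. We repair this by conditional calibration, an idea of Fithian and Lei (2022) that Luo et al. (2022) applied to knockoffs in the Gaussian linear model.

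Calibration requires the conditional law of one statistic given all the others. In our setting this law is unknown, and with more features than observations it need not be close to Gaussian. The new step is to build the filter from functions whose derivatives, in the maximum norm, are bounded by a multiple of the function itself. This property survives both the calibration and the summation over features. The whole false discovery proportion can then be compared with its Gaussian counterpart, and the covariance matrix only has to be estimated entry by entry.

Section 2 describes the setting and the working models, and Section 3 defines the procedure. Section 4 states the FDR bound, the power guarantee and the lower bound. Section 5 gives examples. Complete proofs are in the Appendix.

## 2 Variable selection setting

### 2.1 Notation and error criterion

We observe $n$ independent copies of $(X,Y)$, where $X=(X_1,\dots,X_p)$ and $|Y|\le1$. We write $X_{-j}$ for $X$ without its $j$th coordinate and put $\mu(X)=\mathrm E(Y\mid X)$. Feature $j$ is *null* if $\mu(X)=\mathrm E(Y\mid X_{-j})$ almost surely. This holds in particular when $Y$ and $X_j$ are conditionally independent given $X_{-j}$. The set of null features is $\mathcal H_0$. For a selected set $R\subset\{1,\dots,p\}$,
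$$
\mathrm{FDP}=\frac{|R\cap\mathcal H_0|}{\max(1,|R|)},\qquad \mathrm{FDR}=\mathrm E(\mathrm{FDP}).
$$
The nominal level is $q\in(0,1)$. The letter $C$ denotes absolute constants that may change from line to line.

### 2.2 Working models

The working models are fixed, or are fitted on a separate part of the sample. In the second case all statements are conditional on that part.

The *feature model* consists of conditional distributions $Q_j(\cdot\mid x_{-j})$ and a sampler that draws knockoffs $\tilde X$ from $X$ without using $Y$. Let $s_j$ be the map that exchanges $X_j$ and $\tilde X_j$. As in Barber et al. (2020), we require the following for every $j$ and $x_{-j}$: if $X_j$ were drawn from $Q_j(\cdot\mid x_{-j})$, then the law of $(X,\tilde X)$ would be invariant under $s_j$. This is a property of the sampler and not an assumption on the data. Let $P_j$ be the true conditional distribution and let $H^2(P,Q)=\int(\sqrt{dP}-\sqrt{dQ})^2$. The error for feature $j$ is $d_j$, where
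$$
d_j^2=\mathrm E\,H^2\{P_j(\cdot\mid X_{-j}),Q_j(\cdot\mid X_{-j})\}.
$$

The *outcome model* consists of functions $\hat\mu_j(X,\tilde X)\in[-1,1]$ such that $\hat\mu_j$ is invariant under $s_j$. One choice is a regression on $X_{-j}$. Another is $(\hat\mu+\hat\mu\circ s_j)/2$ for a single fitted regression $\hat\mu$. The error is $e_j$, where $e_j^2=\mathrm E(\hat\mu_j-\mu)^2$. We put
$$
\delta_X=\max_{j\in\mathcal H_0}d_j,\qquad \delta_Y=\max_{j\in\mathcal H_0}e_j .
$$

## 3 Selection procedure

### 3.1 Augmented scores

For each feature we choose a contrast $h_j(X,\tilde X)$ such that $|h_j|\le1/2$, $h_j\circ s_j=-h_j$, and $h_j\circ s_k=h_j$ for $k\ne j$. An example is $f_j(X_j)-f_j(\tilde X_j)$, where $f_j$ is a scaled guess of the effect of the feature. The score is
$$
\psi_j=h_j\,(Y-\hat\mu_j)\in[-1,1].
$$
Similar scores underlie the tests of Shah and Peters (2020) and Watson and Wright (2021).

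Let $\theta$ and $\Sigma$ be the mean and covariance matrix of $\psi=(\psi_1,\dots,\psi_p)$, and let $\psi^{(1)},\dots,\psi^{(n)}$ be the observed copies. The procedure uses only
$$
W=\frac1{\sqrt n}\sum_{i=1}^n\psi^{(i)},\qquad
\hat\Sigma=\frac1n\sum_{i=1}^n\psi^{(i)}\psi^{(i)\top}-\frac1nWW^\top .
$$

**Lemma 1.** *For $j\in\mathcal H_0$ we have $|\theta_j|\le d_je_j$. For all $j\neq k$ we have*
$$
|\Sigma_{jk}|\le d_j+e_j+\nu_j,\qquad
\nu_j=\mathrm E\big|\mathrm{Var}(Y\mid X)-\mathrm E\{\mathrm{Var}(Y\mid X)\mid X_{-j}\}\big| .
$$

The proof is in Appendix A. The null means are of second order in the errors, whereas the covariances are of first order. We begin with a filter suited to uncorrelated scores and then correct it.

### 3.2 Uncorrelated scores

The knockoff+ filter selects $\{j:W_j\ge t\}$ for the smallest $t>0$ such that
$$
1+\#\{k:W_k\le-t\}\le q\,\#\{k:W_k\ge t\}. \tag{1}
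$$
We use a smooth version of this rule. Fix a tolerance $\varepsilon\in(0,1/10]$ and put
$$
\Lambda=\log\frac{np}{q\varepsilon},\qquad \lambda=\frac{\Lambda}{\varepsilon^2},\qquad t_*=3\sqrt\Lambda,\qquad M=\lceil t_*/\varepsilon\rceil .
$$
Draw $\zeta$ uniformly on $[0,1)$, independently of the data. The candidate thresholds are $t_m=(m+\zeta)\varepsilon$ for $m=1,\dots,M$.

Let $\ell(x)=1/(1+e^{-x})$. For $w\in\mathbb R^p$, the two counts in (1) are replaced by
$$
U_m=\sum_ju_{jm},\quad u_{jm}=\ell\{\lambda(w_j-t_m)\},\qquad
V_m=\sum_jv_{jm},\quad v_{jm}=\ell\{\lambda(-w_j-t_m)\}.
$$
With $g(r)=r^\lambda/(1+r^\lambda)$, define
$$
r_m=\frac{qU_m}{1+V_m},\qquad \pi_m=g(r_m)\prod_{l<m}\{1-g(r_l)\}.
$$
Thus $\pi_m$ is the probability that a scan from small to large thresholds stops at $t_m$. Define $\tilde\pi_m$ in the same way from $\tilde r_m=q(1+U_m)/V_m$. This ratio corresponds to moving one statistic from the negative to the positive side. Finally, put
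$$
a_j(w)=\sum_{m=1}^M\pi_m\frac{u_{jm}}{U_m},\qquad
b_j(w)=(1-\varepsilon)\,q\sum_{m=1}^M\tilde\pi_m\frac{v_{jm}}{V_m}+\frac{\varepsilon q}{p}.
$$
The function $a_j$ is the share of feature $j$ in the selected set, and $b_j$ is its share of the error budget. For every $w$,
$$
\sum_ja_j(w)\le1,\qquad \sum_jb_j(w)\le q. \tag{2}
$$

### 3.3 Correlated scores

Let $Z$ be standard normal. For a covariance matrix $\Gamma$ with $j$th column $\Gamma_j$ and $\Gamma_{jj}>0$, define
$$
A_j(w;\Gamma)=\mathrm E\,a_j\Big(w-\frac{\Gamma_j}{\Gamma_{jj}}\,w_j+\frac{\Gamma_j}{\sqrt{\Gamma_{jj}}}\,Z\Big), \tag{3}
$$
and define $B_j(w;\Gamma)$ in the same way from $b_j$. These are one-dimensional integrals, and $\Gamma$ may be singular. The calibration factor is
$$
c_j(w;\Gamma)=\big\{1+(A_j/B_j)^{1/\varepsilon}\big\}^{-\varepsilon}\le\min(1,B_j/A_j). \tag{4}
$$
We write $\hat c_j=c_j(W;\hat\Sigma)$, with $\hat c_j=0$ if $\hat\Sigma_{jj}=0$.

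The *doubly robust knockoff procedure* evaluates all quantities at $w=W$ and proceeds as follows.

1. Put $R_*=\{j:W_j>t_*\}$.
2. Draw a level $m$ with probability $\pi_m$. With the remaining probability, return $R_*$.
3. Form $R_0$ by adding to $R_*$ each other feature $j$, independently, with probability $\hat c_ju_{jm}$.
4. Return $R_0$ with probability $\min(1,|R_0|/U_m)$. Otherwise return $R_*$.

The last step plays the role of the randomized pruning of Fithian and Lei (2022).

## 4 Finite-sample properties

### 4.1 False discovery rate

**Theorem 1.** *Let $0<\sigma_0\le1$, suppose that $\Sigma_{jj}\ge\sigma_0^2$ for all $j\in\mathcal H_0$, and put $K=\Lambda^3/(\varepsilon^6\sigma_0)$. For all $n$ and $p$, the procedure satisfies*
$$
\mathrm{FDR}\le q+C\Big(K\sqrt n\max_{j\in\mathcal H_0}|\theta_j|+\frac{K^3}{\sqrt n}\Big)
\le q+C\Big(K\sqrt n\,\delta_X\delta_Y+\frac{K^3}{\sqrt n}\Big). \tag{5}
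$$
*The first inequality holds for any independent and identically distributed score vectors in $[-1,1]^p$ and any set $\mathcal H_0$ that satisfies the variance condition.*

Proof: Outside an event of small probability, the conditional expectation of the FDP given the data is at most $\sum_{j\in\mathcal H_0}a_j\hat c_j$. If $W$ were Gaussian with known covariance and zero null means, then (2) and (4) would bound the expectation of this sum by $q$. The sum has three bounded derivatives in the maximum norm, with bounds that depend on $p$ only through $\Lambda$. This controls the effects of the estimated covariance, the non-normality and the bias. The details are in Appendix B.

**Remark 1.** For fixed $q$, $\varepsilon$ and $\sigma_0$, we obtain $\limsup\mathrm{FDR}\le q$ whenever
$$
\log p=o(n^{1/18})\qquad\text{and}\qquad \sqrt n\,\delta_X\delta_Y\log^3(np)\to0 .
$$
There is no condition on the off-diagonal entries of $\Sigma$ or on the non-null features. The global null is included.

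### 4.2 Power

A bound like (5) could also be met by a conservative rule. The next theorem shows that our procedure keeps the discoveries of the filter (1) when the scores are nearly uncorrelated.

**Theorem 2.** *(i) For any $\Sigma$, with probability at least $1-1/n$, all features with $\theta_j>5\sqrt{\Lambda/n}$ are selected.*

*(ii) Suppose that every $j$ with $0\le W_j\le t_*$ satisfies $\hat\Sigma_{jj}>0$ and*
$$
\max_{k\ne j}|\hat\Sigma_{jk}|\le \varepsilon^6\Lambda^{-3}\,\hat\Sigma_{jj}^{1/2}. \tag{6}
$$
*Let $t\ge3\varepsilon$ be any threshold, possibly depending on the data, such that*
$$
1+\#\{k:W_k\le-t+3\varepsilon\}\le(1-\varepsilon)\,q\,\#\{k:W_k\ge t\}. \tag{7}
$$
*Then, given the data, each feature with $W_j\ge t$ is selected with probability at least $1-C\varepsilon$.*

Proof: Part (i) follows from Hoeffding's inequality. For (ii), changing the sign of $w_j$ turns $a_j$ into a function bounded by $(1+C\varepsilon)b_j$. Under (6) this gives $\hat c_j\ge1-C\varepsilon$, so the calibration removes almost nothing. See Appendix C.

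**Remark 2.** Condition (7) is the knockoff+ condition (1) with a margin of order $\varepsilon$.

Condition (6) concerns single entries and can be checked from the data. To see when it holds, let $q$, $\varepsilon$ and $\sigma_0$ be fixed and let $\Lambda^7=o(n)$. Suppose that $\Sigma_{jj}\ge\sigma_0^2$ and $d_j+e_j+\nu_j=o(\Lambda^{-3})$, uniformly over the features with $|\theta_j|\le5\sqrt{\Lambda/n}$. By Lemma 1 and (9) below, (6) then holds with probability tending to one. So this condition needs only logarithmic rates for the working models and for the effects of the individual weak features.

### 4.3 Necessity of the product condition

Take $p=2$, with $X_1,Y\in\{-1,1\}$ and $X_2\in[0,1]$. In the feature model, let $X_1$ and $X_2$ be independent and uniform, and let the knockoffs be an independent draw from this law. Put $\hat\mu_1=\hat\mu_2=0$ and $h_1=(X_1-\tilde X_1)/4$.

For $\alpha,\beta\in(0,1]$, let $P_{\rm alt}$ be the distribution under which the feature model is exactly correct and $\mu(X)=\alpha\beta X_1$. Under $P_{\rm alt}$ we have $\theta_1=\alpha\beta/4$.

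**Theorem 3.** *For these working models, every selection procedure satisfies*
$$
\sup_{P:\ \delta_X\le\alpha,\ \delta_Y\le\beta}\mathrm{FDR}\ \ge\ \tfrac12\,P_{\rm alt}(1\in R).
$$

Proof: A mixture of distributions under which feature 1 is null can be made indistinguishable from $P_{\rm alt}$; see Appendix D. This type of construction is standard (Balakrishnan et al., 2023).

Consider any procedure that has the power stated in Theorem 2(i) when the feature model is correct. Once $\sqrt n\,\alpha\beta>20\sqrt\Lambda$, its worst-case FDR is at least $(1-1/n)/2$. For $q<1/2$, the product condition in Remark 1 can therefore be weakened by at most a power of the logarithm.

## 5 Examples

In the first two examples, $q$, $\varepsilon$ and $\sigma_0$ are fixed and $p$ grows at most polynomially in $n$.

*Two flexible models.* Suppose both models are fitted on one half of the data, with errors $\delta_X=O(n^{-\gamma_1})$ and $\delta_Y=O(n^{-\gamma_2})$. The FDR is asymptotically controlled whenever $\gamma_1+\gamma_2>1/2$. A bound based on the feature model alone needs $\gamma_1>1/2$.

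*One wrong model.* If $\delta_Y=0$, the FDR is at most $q+O(n^{-1/2}\log^9n)$, however poor the knockoffs are. The same holds if $\delta_X=0$, however poor the outcome model is.

*Knockoffs that match second moments.* Suppose that features and knockoffs lie in $[-1,1]$, that $\mu(x)=x^\top\xi$, and that $\mathcal H_0=\{j:\xi_j=0\}$. Take $h_j=(X_j-\tilde X_j)/4$ and $\hat\mu_j=X_{-j}^\top\hat\xi_{-j}$, assumed to lie in $[-1,1]$. For null $j$,
$$
|\theta_j|=\big|\mathrm E\{h_j\,X_{-j}^\top(\xi-\hat\xi)_{-j}\}\big|
\le\tfrac14\max_{k\ne j}\big|\mathrm E\{(X_j-\tilde X_j)X_k\}\big|\;\|\hat\xi-\xi\|_1 .
$$
The first inequality in (5) then applies with this product. No model for the distribution of the features is needed beyond approximate second moments.

## 6 Discussion

The robustness of knockoffs has mostly been measured by whether the data could reveal that the feature model is wrong. Theorem 1 shows that the FDR can be controlled even when they clearly could. What matters is the mean of the null scores, and an outcome model reduces this mean to a product of two errors. Theorem 2 shows that the protection does not cost a logarithmic factor in the level.

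The results have limits. They concern bounded score statistics and a split sample, and they do not cover arbitrary knockoff statistics such as lasso coefficient differences. When the scores are strongly correlated, the FDR bound remains valid, but we guarantee only the power in Theorem 2(i). The procedure is randomized. The powers of $\Lambda$ and $1/\varepsilon$ have not been optimized, so (5) establishes rates and is not a usable numerical bound at ordinary sample sizes. We have not carried out simulations.

The proof of Theorem 1 uses few properties of the filter: the inequalities (2), the lower bound $b_j\ge\varepsilon q/p$, and bounds on relative derivatives. It can be applied to other smooth selection rules with these properties.

## Appendix

### A Proof of Lemma 1

Let $P$ be the law of $(X,\tilde X)$ and let $P'$ be its image under $s_j$. Let $P^\circ$ be the law obtained by replacing $P_j$ with $Q_j$, keeping the law of $X_{-j}$ and the sampler. Then $H(P,P^\circ)\le d_j$. Since $P^\circ$ is invariant under $s_j$, the triangle inequality gives $H(P,P')\le2d_j$.

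Let $f$ be bounded with $f\circ s_j=-f$. Then $f^2$ has the same integral under $P$ and $P'$. By the Cauchy–Schwarz inequality,
$$
|\mathrm Ef|=\tfrac12\Big|\int f\,(\sqrt{dP}-\sqrt{dP'})(\sqrt{dP}+\sqrt{dP'})\Big|\le2d_j(\mathrm Ef^2)^{1/2}. \tag{8}
$$

Since $\tilde X$ and $Y$ are independent given $X$, we have $\theta_j=\mathrm E\{h_j(\mu-\hat\mu_j)\}$. If $j$ is null, we may replace $\mu$ by $\mathrm E(Y\mid X_{-j})$, which is invariant under $s_j$. Then (8) and $|h_j|\le1/2$ give $|\theta_j|\le d_je_j$.

For the second claim, let $\omega=\mathrm{Var}(Y\mid X)\le1$ and $\omega_j=\mathrm E(\omega\mid X_{-j})$. Then
$$
\Sigma_{jk}=\mathrm E(h_jh_k\omega_j)+\mathrm E\{h_jh_k(\omega-\omega_j)\}+\mathrm E\{h_jh_k(\mu-\hat\mu_j)(\mu-\hat\mu_k)\}-\theta_j\theta_k .
$$
By (8), the first term is at most $d_j/2$ in absolute value. The other three are at most $\nu_j/4$, $e_j/2$ and $e_j/2$. ∎

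### B Proof of Theorem 1

**Regular functions.** Call a three times continuously differentiable function $f:\mathbb R^p\to(0,\infty)$ *$L$-regular* if
$$
\Big|\frac{d^k}{dt^k}f(w+tx)\Big|_{t=0}\Big|\le L^k\|x\|_\infty^k\,f(w)\qquad\text{for all }w,x\in\mathbb R^p,\ k=1,2,3 .
$$
Such a function satisfies $f(w')\le e^{L\|w'-w\|_\infty}f(w)$. We use four rules.

- (a) Sums and positive multiples of $L$-regular functions are $L$-regular. So are averages of uniformly bounded $L$-regular functions.
- (b) The product of an $L_1$-regular and an $L_2$-regular function is $(L_1+L_2)$-regular.
- (c) If $f$ is $L$-regular and $\gamma\in\mathbb R$, then $f^\gamma$ is $4\max(1,|\gamma|)L$-regular.
- (d) Composition with an affine map whose linear part has norm at most $D$ on $(\mathbb R^p,\|\cdot\|_\infty)$ multiplies $L$ by at most $D$.

Rules (a) and (d) are immediate, and (b) is Leibniz's formula. For (c), take $\|x\|_\infty\le1$. The first three derivatives of $\log f$ in the direction $x$ are bounded by $L$, $2L^2$ and $6L^3$. The $k$th derivative of $\gamma\log f$ is therefore bounded by $L_0^k$, where $L_0=2\max(1,|\gamma|)L$. It follows that the first three derivatives of $f^\gamma$, divided by $f^\gamma$, are bounded by $L_0$, $2L_0^2$ and $5L_0^3$. This proves (c).

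We condition on $\zeta$ throughout this appendix. The functions $e^{\pm\lambda w_j}$ are $\lambda$-regular. By the rules, $u_{jm}$, $v_{jm}$, $U_m$, $V_m$, $r_m$ and $\tilde r_m$ are $C\lambda$-regular. We have $g(r)=(1+r^{-\lambda})^{-1}$ and $1-g(r)=(1+r^\lambda)^{-1}$. Hence each factor of $\pi_m$ and $\tilde\pi_m$ is $C\lambda^2$-regular. As $M\le4\sqrt\Lambda/\varepsilon$, the functions $a_j$ and $b_j$ are $L$-regular with
$$
L=CM\lambda^2\le C\Lambda^{5/2}\varepsilon^{-5}.
$$

Assume that $\mathcal H_0$ is not empty, since otherwise there is nothing to prove. For $j\in\mathcal H_0$ we have $\|\Sigma_j/\Sigma_{jj}\|_\infty\le1/\sigma_0$, because all variances are at most one. By (a) and (d), the functions $A_j(\cdot;\Sigma)$ and $B_j(\cdot;\Sigma)$ are $2L/\sigma_0$-regular. By (a)–(c), the function
$$
\Phi(w)=\sum_{j\in\mathcal H_0}a_j(w)\,c_j(w;\Sigma)
$$
is $L'$-regular, with $L'=CL/(\varepsilon\sigma_0)\le CK/\sqrt\Lambda$. By (2) and (4), $\Phi\le1$.

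**A bound on the FDP.** We may assume that $K\sqrt n\max_{j\in\mathcal H_0}|\theta_j|\le1$ and $K^3\le\sqrt n$, since otherwise (5) is trivial.

By Hoeffding's inequality, each sample mean of $\psi_j$ or of $\psi_j\psi_k$ is within $2\sqrt{\Lambda/n}$ of its expectation, except with probability $2e^{-2\Lambda}$. Since $4p^2e^{-2\Lambda}\le1/n$, there is an event $\mathcal E$ of probability at least $1-1/n$ on which
$$
\|W-\sqrt n\,\theta\|_\infty\le2\sqrt\Lambda,\qquad
\max_{j,k}|\hat\Sigma_{jk}-\Sigma_{jk}|\le\eta:=6\sqrt{\Lambda/n}. \tag{9}
$$
On $\mathcal E$, every null feature has $|W_j|\le2\sqrt\Lambda+1\le t_*$, so $R_*$ contains no null feature. False discoveries then occur only if $R_0$ is returned. Given the data, the level $m$ and the set $R_0$, the expected FDP is thus at most $|R_0\cap\mathcal H_0|/U_m$. Averaging over $R_0$ and $m$ gives
$$
\mathrm E(\mathrm{FDP}\mid\text{data})\le\sum_{j\in\mathcal H_0}a_j(W)\,\hat c_j\qquad\text{on }\mathcal E. \tag{10}
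$$

**The estimated covariance.** We work on $\mathcal E$ and fix $j\in\mathcal H_0$. The assumption $K^3\le\sqrt n$ implies $\eta\le\sigma_0^2/2$. Hence $\hat\Sigma_{jj}\ge\sigma_0^2/2$, and
$$
\Big\|\frac{\hat\Sigma_j}{\hat\Sigma_{jj}}-\frac{\Sigma_j}{\Sigma_{jj}}\Big\|_\infty\le\frac{4\eta}{\sigma_0^3},\qquad
\Big\|\frac{\hat\Sigma_j}{\hat\Sigma_{jj}^{1/2}}-\frac{\Sigma_j}{\Sigma_{jj}^{1/2}}\Big\|_\infty\le\frac{5\eta}{\sigma_0^3}.
$$
For $|Z|\le2\sqrt\Lambda$ and $w=W$, the arguments in (3) for $\hat\Sigma$ and $\Sigma$ therefore differ by at most $22\eta\sqrt\Lambda/\sigma_0^3$ in the maximum norm. The corresponding values of $a_j$, and of $b_j$, differ by a factor of at most $e^\kappa$, where
$$
\kappa=22L\eta\sqrt\Lambda/\sigma_0^3\le CK^3/\sqrt n\le C .
$$
For the remaining values of $Z$ we use $a_j,b_j\le1$ and
$$
\mathrm P(|Z|>2\sqrt\Lambda)\le2e^{-2\Lambda}\le\frac{2\varepsilon}{n}\cdot\frac{\varepsilon q}{p}. \tag{11}
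$$

Write $A,B,c$ for the quantities at $(W;\Sigma)$ and $\hat A,\hat B$ for those at $(W;\hat\Sigma)$. Since $B\ge\varepsilon q/p$, we obtain
$$
A\le e^\kappa\hat A+B/n,\qquad \hat B\le(e^\kappa+1/n)B .
$$
It follows that $A/B\le e^\kappa(e^\kappa+1/n)\hat A/\hat B+1/n$.

Now $1/c$ is the $\ell_{1/\varepsilon}$ norm of the vector $(A/B,1)$. The triangle inequality and $\hat c_j\le1$ give
$$
\frac1c\le\frac{e^\kappa(e^\kappa+1/n)+1/n}{\hat c_j}.
$$
Thus $\hat c_j\le(1+CK^3/\sqrt n)\,c$. Together with (10) and $\Phi\le1$, this yields
$$
\mathrm{FDR}\le\mathrm E\,\Phi(W)+CK^3/\sqrt n. \tag{12}
$$

**Gaussian comparison.** We use Lindeberg's replacement method; see Chatterjee (2006) and Chernozhukov et al. (2013) for related comparisons of smooth functions in high dimension.

Let $G\sim N(\sqrt n\,\theta,\Sigma)$. In $W$, replace the centered summands $\psi^{(i)}-\theta$ one at a time by independent vectors $N^{(i)}\sim N(0,\Sigma)$. At each step, expand $\Phi$ to second order around the sum of the other terms. The expectations of the terms of order zero, one and two agree. For an increment $x/\sqrt n$, the remainder is at most $L'^3\|x\|_\infty^3/(6n^{3/2})$.

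We have $\|\psi^{(i)}-\theta\|_\infty\le2$ and $\mathrm E\|N^{(i)}\|_\infty^3\le C\Lambda^{3/2}$. Summing over the $n$ steps gives
$$
|\mathrm E\,\Phi(W)-\mathrm E\,\Phi(G)|\le CL'^3\Lambda^{3/2}/\sqrt n\le CK^3/\sqrt n. \tag{13}
$$
Let $G^\circ$ be obtained from $G$ by subtracting the means of the coordinates in $\mathcal H_0$. Since $\Phi$ is $L'$-Lipschitz in the maximum norm,
$$
|\Phi(G)-\Phi(G^\circ)|\le CK\sqrt n\max_{j\in\mathcal H_0}|\theta_j|. \tag{14}
$$

**The Gaussian model.** Let $j\in\mathcal H_0$. The variable $G_j^\circ\sim N(0,\Sigma_{jj})$ is independent of $S=G^\circ-\Sigma_jG_j^\circ/\Sigma_{jj}$. By (3),
$$
A_j(G^\circ;\Sigma)=\mathrm E\{a_j(G^\circ)\mid S\},\qquad B_j(G^\circ;\Sigma)=\mathrm E\{b_j(G^\circ)\mid S\}.
$$
In particular, $c_j(G^\circ;\Sigma)$ is a function of $S$. With all functions evaluated at $G^\circ$, inequality (4) gives
$$
\mathrm E(a_jc_j)=\mathrm E(A_jc_j)\le\mathrm E(B_j)=\mathrm E(b_j).
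$$
Summing over $j$ and using (2), we get $\mathrm E\,\Phi(G^\circ)\le q$.

Combined with (12)–(14), this proves the first inequality in (5) for each $\zeta$, and hence also after averaging over $\zeta$. The second inequality follows from Lemma 1. ∎

### C Proof of Theorem 2

The event (9) has probability at least $1-1/n$ without further assumptions. On it, $\theta_j>5\sqrt{\Lambda/n}$ implies $j\in R_*$. The output always contains $R_*$, which proves (i).

For (ii), put $\tau=e^{-\lambda\varepsilon/2}\le e^{-5\Lambda}$. The definitions of $\Lambda$, $\lambda$ and $M$ give
$$
M\lambda\tau\le4\varepsilon,\qquad M\tau\le\varepsilon q/p,\qquad p\tau\le\varepsilon^5. \tag{15}
$$
We repeatedly use $\ell(x)\le e^x$ and $1-\ell(x)\le e^{-x}$.

**Changing one sign.** Let $w'$ be obtained from $w$ by changing the sign of $w_j$. We claim that
$$
a_j(w')\le(1+C\varepsilon)\,b_j(w). \tag{16}
$$
This is a smooth form of the leave-one-out argument of Barber et al. (2020).

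Primes denote quantities evaluated at $w'$. Put $\Delta_m=v_{jm}-u_{jm}\le1$. Then $U_m'=U_m+\Delta_m$ and $V_m'=V_m-\Delta_m$. Hence $r_m'\le\tilde r_m$ and $1+V_m'\ge V_m$. The $m$th term of $a_j(w')$ is
$$
T_m=\frac{q\,v_{jm}}{1+V_m'}\;\frac{g(r_m')}{r_m'}\prod_{l<m}\{1-g(r_l')\}.
$$
Since $g(r)/r\le\min(1,r^{\lambda-1})$, we have $T_m\le\tau$ if $v_{jm}\le\tau$ or $r_m'\le e^{-\varepsilon}$.

Suppose that neither holds. Then $-w_j>t_m-\varepsilon/2>0$. For $l<m$ this gives $v_{jl}\ge1-\tau$ and $u_{jl}\le\tau$. Therefore $\Delta_l\ge1-2\tau$ and $V_l\ge1-\tau$, so that
$$
\frac{\tilde r_l}{r_l'}=\frac{U_l+1}{U_l+\Delta_l}\cdot\frac{V_l+1-\Delta_l}{V_l}\le e^{5\tau}.
$$
It follows that $1-g(r_l')\le e^{5\lambda\tau}\{1-g(\tilde r_l)\}$. We also have $g(r_m')/r_m'\le e^\varepsilon g(\tilde r_m)$. By (15),
$$
T_m\le e^{21\varepsilon}\,q\,\tilde\pi_m\,v_{jm}/V_m .
$$
The terms bounded by $\tau$ contribute at most $M\tau\le\varepsilon q/p$ in total. Summing over $m$ proves (16).

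**The calibration factors.** Let $0\le W_j\le t_*$. Put $S=W-\hat\Sigma_jW_j/\hat\Sigma_{jj}$ and $x=\hat\Sigma_j/\hat\Sigma_{jj}^{1/2}$, so that $S_j=0$.

By (6), changing the $j$th sign of $S+xZ$ gives a vector within $2\varepsilon^6\Lambda^{-3}|Z|$ of $S-xZ$ in the maximum norm. For $|Z|\le2\sqrt\Lambda$, the product of $L$ and this distance is at most $C\varepsilon$. By (16) and the regularity of $b_j$,
$$
a_j(S+xZ)\le(1+C\varepsilon)\,b_j(S-xZ)\qquad\text{for }|Z|\le2\sqrt\Lambda .
$$
Now take expectations, and use the symmetry of $Z$, the tail bound (11) and $B_j\ge\varepsilon q/p$. This gives $A_j(W;\hat\Sigma)\le(1+C\varepsilon)B_j(W;\hat\Sigma)$. Hence, for every $\zeta$,
$$
\hat c_j\ge2^{-\varepsilon}/(1+C\varepsilon)\ge1-C\varepsilon. \tag{17}
$$

**Entry into the candidate set.** Let $W_j\ge t$. We may assume $W_j\le t_*$, since otherwise $j\in R_*$. As $3\varepsilon\le t\le t_*$, some level $m_0\le M$ has $t_{m_0}\in[t-2\varepsilon,t-\varepsilon]$. At this level,
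$$
U_{m_0}\ge(1-\tau)\,\#\{k:W_k\ge t\},\qquad V_{m_0}\le\#\{k:W_k\le-t+3\varepsilon\}+p\tau .
$$
By (7) and (15),
$$
r_{m_0}\ge\frac{1-\tau}{(1+p\tau)(1-\varepsilon)}\ge e^{\varepsilon/2}.
$$
So $1-g(r_{m_0})\le\tau$, and a level $m\le m_0$ is drawn with probability at least $1-\tau$. At such a level $u_{jm}\ge1-\tau$. By (17), feature $j$ then enters $R_0$ with probability at least $1-C\varepsilon$.

**The last step.** It remains to show that $R_0$ is discarded with probability at most $C\varepsilon$.

A level with $U_m<1/2$ has $\pi_m\le2^{-\lambda}\le\tau$. These levels have total probability at most $M\tau\le\varepsilon$.

Consider a level with $U_m\ge1/2$, and let $\rho_k$ be the probability that feature $k$ enters $R_0$. There are three cases:

- If $W_k>t_*$, then $\rho_k=1$.
- If $0\le W_k\le t_*$, then $\rho_k\ge(1-C\varepsilon)u_{km}$ by (17).
- If $W_k<0$, then $u_{km}\le\tau$.

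The probability of discarding $R_0$ at this level is therefore
$$
\frac{\mathrm E(U_m-|R_0|)_+}{U_m}\le\frac{\sum_ku_{km}(1-\rho_k)}{U_m}\le C\varepsilon+\frac{\sum_ku_{km}(1-u_{km})}{U_m}.
$$

Let $U(y)=\sum_k\ell\{\lambda(W_k-y)\}$. This function is decreasing and bounded by $p$. The last fraction above equals $-\lambda^{-1}(\log U)'(t_m)$. We bound $\pi_m$ by one, sum over the levels and average over $\zeta$. The total contribution of these fractions is at most
$$
\frac1{\lambda\varepsilon}\int_{\{y:\,U(y)\ge1/2\}}-(\log U)'(y)\,dy\le\frac{\log(2p)}{\lambda\varepsilon}\le\varepsilon .
$$
A union bound over the ways in which feature $j$ can be missed proves (ii). ∎

### D Proof of Theorem 3

Divide $[0,1]$ into $N$ equal intervals, and let $\omega:[0,1]\to\{-1,1\}$ be constant on each of them. Under $P_\omega$, let $X_2$ be uniform. Given $X_2$, let $X_1$ and $Y$ be independent with means $\alpha\omega(X_2)$ and $\beta\omega(X_2)$.

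Feature 1 is null under $P_\omega$, with $e_1=\beta$ and
$$
d_1^2=2-\sqrt{1+\alpha}-\sqrt{1-\alpha}\le\alpha^2 .
$$
Feature 2 is null only if $\omega$ is constant, and then $d_2=0$ and $e_2=\beta$. Thus $\delta_X\le\alpha$ and $\delta_Y\le\beta$ under every $P_\omega$. Since $p=2$, the FDR under $P_\omega$ is at least $P_\omega(1\in R)/2$.

Now draw the $N$ values of $\omega$ as independent uniform signs. With probability at least $1-n^2/N$, the $n$ observed values of $X_2$ fall into different intervals. Given such values, the pairs $(X_1,Y)$ are independent with probabilities
$$
\frac12\sum_{z=\pm1}\frac{(1+\alpha zx_1)(1+\beta zy)}4=\frac{1+\alpha\beta x_1y}{4}.
$$
This is also their conditional law under $P_{\rm alt}$. The values of $X_2$ and the knockoffs have the same law in both models. The average of $P_\omega(1\in R)$ over $\omega$ is therefore at least $P_{\rm alt}(1\in R)-n^2/N$. Letting $N\to\infty$ completes the proof. ∎
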